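\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ii}{{\rm i}}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Large-time resolution of lumps of arbitrary order in the Davey--Stewartson II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-order lumps of the focusing Davey--Stewartson (DS) II equation on a non-zero constant background are analyzed for all orders. Unless the spectral parameter takes one of four critical values, the solution generated by any set of Taylor coefficients is proved to be smooth at large times and to differ from a sum of fundamental lumps by $O(|t|^{-1/3})$, uniformly in the plane. The number and positions of these lumps are given by Wronskian--Hermite and Yablonskii--Vorob'ev polynomials, with no assumption that their roots are simple. Several spectral parameters with distinct velocities are allowed. The scattering angle is found in closed form and takes every value in $(0,\pi)$. The restrictions on time and on the spectral parameter are both necessary: two colliding lumps can blow up, and at the critical values lumps separate like $|t|^{1/3}$ or stay bound in a pair.
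\end{abstract}
\maketitle
\noindent{\bf Keywords}: Davey--Stewartson II equation, Darboux transformation, Lump, Schur function, Soliton resolution.

\section{Introduction}
The subject of this paper is the focusing DS II system
\begin{equation}\label{DS}
\ii u_t+u_{xx}-u_{yy}+(S-2|u|^2)u=0,\qquad S_{xx}+S_{yy}=4(|u|^2)_{xx},
\end{equation}
an integrable model for a packet of shallow water waves with envelope $u$ and mean flow $S$ \cite{DS}. On a constant background it has localized rational solitons, called lumps, which were found by Satsuma and Ablowitz \cite{SA}.

Lumps with different velocities pass through each other, whereas lumps sharing a spectral parameter scatter through a non-zero angle. The latter effect is best understood for the Kadomtsev--Petviashvili (KP) I equation \cite{GPS,ACTV}. Yang and Yang \cite{YY} showed that a higher-order KP I lump splits into an outer pattern, given by the roots of a Wronskian--Hermite polynomial, and an inner triangle, given by the roots of a Yablonskii--Vorob'ev polynomial; see also \cite{DLZ}. Chakravarty and Zowada \cite{CZ} organized these solutions by partitions and skew Schur functions. Related patterns have since been obtained for other models, including DS I \cite{YZY}. The theorem of \cite{YY} assumes that the non-zero roots of the Wronskian--Hermite polynomial are simple, as conjectured by Veselov \cite{FHV}; some cases of this conjecture are proved in \cite{WZ}.

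For DS II on zero background, higher-order lumps scatter at a right angle \cite{MS,VA}. On a non-zero background, Ohta and Yang \cite{OY} constructed general rational solutions and studied the rogue waves among them, some of which blow up. Thus, in contrast to KP I, even smoothness has to be proved. Guo, Kevrekidis and He \cite{GKH} built higher-order lumps from Taylor coefficients of the exponential eigenfunction, using the Darboux transformation (DT). For a spectral parameter $\ii\beta$ on the background $a$, with $a^2>2\beta^2$, they gave approximate trajectories for two solutions of order two and two of order three, and found oblique scattering. They proposed the extension to arbitrary order as a problem.

We solve this problem, and obtain the following results.
\begin{itemize}
\item For every index set and every non-critical complex spectral parameter, the solution is smooth at large times and resolves into fundamental lumps, with an error bound valid in the whole plane (Theorem \ref{main}). Veselov's conjecture is not used, and finitely many families with distinct velocities can be superposed.
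\item Every order admits solutions which are smooth for all time. The scattering angle is explicit and covers the interval $(0,\pi)$ (Theorem \ref{angle}).
\item The hypotheses are needed. A second-order lump can blow up (Theorem \ref{two}). At the critical parameters, among them $a^2=2\beta^2$, the $|t|^{1/2}$ law gives way to a $|t|^{1/3}$ law and bound pairs occur (Theorems \ref{two} and \ref{crit}).
\end{itemize}
The use of these special polynomials follows \cite{YY}, and the use of skew Schur functions follows \cite{CZ}. Our method is to regard $u$ as a fixed rational function on a projective space and to estimate the point at which it is evaluated. Smoothness and the uniform bound then follow together.

Section 2 expresses the DT through Schur functions. Section 3 contains the asymptotic theorems and their proofs, and Section 4 discusses what remains open.

\section{Eigenfunctions and Darboux transformation}
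For the seed $u=a>0$, $S=2a^2$, the Lax pair of \eqref{DS} is
\begin{equation}\label{lax}
\begin{aligned}
\psi_y&=\ii\psi_x+a\phi,&\psi_t&=2\ii\psi_{xx}+2a\phi_x,\\
\phi_y&=-\ii\phi_x-a\psi,\qquad&\phi_t&=-2\ii\phi_{xx}-2a\psi_x.
\end{aligned}
\end{equation}
It is solved by $(\psi,\phi)=(1,p)e^{\theta}$, where
\[
\theta=\ii bx+\ii\mu y-2b\mu t,\qquad b=\frac a2(p+p^{-1}),\qquad \mu=\frac a{2\ii}(p-p^{-1}).
\]
Every solution $(\psi,\phi)$ has a partner solution $(\bar\phi,-\bar\psi)$.

We use the DT \cite{MaS} in the form of \cite[Theorem 1]{GKH}. Take $n$ solutions of \eqref{lax} and their partners as $2n$ columns. Let $\delta_1$ be the determinant with rows $\partial_x^{n-1}\psi,\dots,\psi,\partial_x^{n-1}\phi,\dots,\phi$, and let $\delta_2$ be obtained by replacing the row $\partial_x^{n-1}\phi$ by $\partial_x^n\psi$. Then
\begin{equation}\label{DT}
u=a+2\ii\,\delta_2/\delta_1,
\end{equation}
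with a suitable real $S$, is a smooth solution of \eqref{DS} wherever $\delta_1\ne0$.

Fix $p_0$ with $|p_0|>1$, and let $b_0,\mu_0$ be the corresponding values of $b,\mu$. Near $p_0$ define $p(\epsilon)$ by $b=b_0+\ii\mu_0\epsilon$, so that $p'(0)=p_0$. Given complex \emph{internal parameters} $g_1,g_2,\dots$, define $T=(T_1,T_2,\dots)$ by
\[
\theta(p(\epsilon))+\sum_{k\ge1}g_k\epsilon^k=\theta(p_0)+\sum_{k\ge1}T_k\epsilon^k .
\]
A \emph{family} consists of the eigenfunctions
\[
[\epsilon^{k_i}]\ (1,p(\epsilon))\exp\Big(\theta(p_0)+\sum_kT_k\epsilon^k\Big),\qquad 0\le k_1<\dots<k_n,
\]
where $[\epsilon^k]$ extracts a Taylor coefficient. Its partition $\lambda$ and its \emph{order} $N$, assumed positive, are
\[
\lambda_{n+1-i}=k_i-i+1,\qquad N=|\lambda|=\sum_ik_i-\frac{n(n-1)}2 .
\]

\begin{remark}
The solutions of \cite{GKH} have one family and $g=0$, and the cases analyzed there are $\lambda=(1),(2),(1,1),(3),(1,1,1)$. The circle $|p_0|=1$ gives rogue waves instead of lumps \cite{OY}. The map $p\mapsto-1/\bar p$ exchanges eigenfunctions with partners, up to a change of $g$, so nothing is lost by taking $|p_0|>1$.
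\end{remark}

Put $\exp(\sum T_k\epsilon^k)=\sum h_j(T)\epsilon^j$, with $h_j=0$ for $j<0$, and
\[
s_{\lambda/\nu}(T)=\det(h_{\lambda_i-\nu_j-i+j}),\qquad c\circ T=(cT_1,c^2T_2,\dots),\qquad\partial_k=\partial/\partial T_k .
\]
We need three standard facts \cite[Chapter I]{Mac}; the power sums are $kT_k$.
\begin{itemize}
\item[(S1)] $s_{\lambda/\nu}(c\circ T)=c^{|\lambda|-|\nu|}s_{\lambda/\nu}(T)$. Also $s_{\lambda/\nu}=0$ unless $\nu\subset\lambda$, $s_{\lambda/\lambda}=1$, and $s_\lambda(1,0,\dots)>0$.
\item[(S2)] $s_{\lambda/\nu}(T+T')=\sum_\omega s_{\lambda/\omega}(T)s_{\omega/\nu}(T')$. Hence $\partial_1s_\lambda=s_{\lambda/(1)}$, and $\partial_ks_{\lambda/\nu}$ is a constant linear combination of the $s_{\lambda/\omega}$ with $|\omega|=|\nu|+k$.
\item[(S3)] $\partial_ks_\lambda$ is a signed sum of the distinct $s_\nu$ obtained by removing a border strip of size $k$ from $\lambda$. So it vanishes identically exactly when no such strip exists.
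\end{itemize}

To a family we attach the non-zero vector $f=(f_\nu)_{\nu\subset\lambda}$, where $f_\nu=s_{\lambda/\nu}(T)$. The coordinate vectors are $\be_\nu$, and
\[
\be(\zeta)=\zeta\be_\emptyset+\be_{(1)},\qquad r=|p_0|,\qquad r_\pm=r\pm r^{-1}.
\]
Quantities belonging to the $l$-th of several families carry an index $l$.

\begin{thm}\label{form}
Apply \eqref{DT} to $K$ families at distinct points $p_1,\dots,p_K$, and put $f=f^{(1)}\otimes\dots\otimes f^{(K)}$. There are sesquilinear forms $A,B$, whose coefficients depend only on the $p_l$ and $n_l$, such that $\delta_1$ is a nowhere vanishing multiple of $A(f)$ and
\begin{equation}\label{uBA}
u=ae^{\ii\gamma}\frac{B(f)}{A(f)},\qquad e^{\ii\gamma}=\prod_l(-\bar p_l/p_l)^{n_l}.
\end{equation}
If all factors equal $\be_\emptyset$, then $A=B=1$. If the $l$-th factor is $\be(\zeta)$ and the others equal $\be_\emptyset$, then, for a constant $d_l$,
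\begin{equation}\label{model}
A=|\zeta+d_l|^2+r_{l,+}^{-2},\qquad B=A+2\ii\im(\zeta+d_l)-1 .
\end{equation}
\end{thm}

\begin{proof}
Let $n=\sum n_l$. The partner of $(1,p)e^{\theta(p)}$ is $\bar p\,(1,-1/\bar p)e^{\theta(-1/\bar p)}$. So in every column, before the Taylor coefficient is taken, the rows of $\delta_1$ are the functions $(\ii b)^j$ and $p(\ii b)^j$, $0\le j<n$, times a common factor.

The rows other than $p(\ii b)^{n-1}$ span the powers $p^{1-n},\dots,p^{n-1}$. Modulo this span,
\[
p(\ii b)^{n-1}\equiv(\ii a/2)^{n-1}p^n,\qquad(\ii b)^n\equiv(\ii a/2)^n(p^n+p^{-n}).
\]
Let $D_m$ be the determinant with rows $p^{m+1-n},\dots,p^{m+n}$. Then $\delta_1=cD_0$ and $\delta_2=c\,(\ii a/2)(D_0-D_{-1})$ for a constant $c\neq0$. Therefore
\begin{equation}\label{uD}
u=aD_{-1}/D_0 .
\end{equation}

Give the $i$-th eigenfunction its own variable $\epsilon_i$ and its partner the variable $\tilde\epsilon_i$. Write $P_i=p(\epsilon_i)$ and $\tilde P_i=p(\tilde\epsilon_i)$, expanded about the point of the relevant family. Let $\Delta(P)=\prod_{i<j}(P_j-P_i)$. By Vandermonde's formula, $D_0$ is, up to sign, the coefficient of $\prod\epsilon_i^{k_i}\bar{\tilde\epsilon}_i^{\,k_i}$ in
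\[
\mathcal E(\epsilon)\overline{\mathcal E(\tilde\epsilon)}\prod_{i,j}\big(1+P_i\overline{\tilde P_j}\big),\qquad
\mathcal E(\epsilon)=\Delta(P)\prod_iP_i^{1-n}e^{\theta(P_i)+\sum_kg_k\epsilon_i^k}.
\]
For $D_{-1}$ there is the additional factor $\prod_i(-\overline{\tilde P_i}/P_i)$.

Let $\epsilon^{(l)}$ be the variables of the $l$-th family. The function
\[
R(\epsilon)=\frac{\Delta(P)\prod_iP_i^{1-n}}{\prod_l\Delta(\epsilon^{(l)})}
\]
is holomorphic and non-zero near $0$, and symmetric in each group $\epsilon^{(l)}$. Let $\mathcal A$ be $R(\epsilon)\overline{R(\tilde\epsilon)}\prod(1+P_i\overline{\tilde P_j})$ and let $\mathcal B$ be $\mathcal A\prod(\overline{\tilde P_i}/P_i)$, each divided by its value at $0$. These values are non-zero because all $|p_l|>1$.

Expand $\mathcal A$ and $\mathcal B$ in products of Schur polynomials $\mathsf s_\nu$ of the groups of variables, and let $A$ and $B$ be the forms with the resulting coefficients. For one group the bialternant formula gives
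\[
[\epsilon_1^{k_1}\cdots\epsilon_n^{k_n}]\ \Delta(\epsilon)\,\mathsf s_\nu(\epsilon)\prod_ie^{\sum_kT_k\epsilon_i^k}
=\det\big(h_{k_i-\nu_{n+1-j}-j+1}\big)=f_\nu .
\]
This proves \eqref{uBA} and the assertion about $\delta_1$.

Finally, set all variables outside the $l$-th group to zero, and let $\Sigma,\tilde\Sigma$ be the sums of the remaining $\epsilon_i$ and $\tilde\epsilon_i$. Discard terms of degree at least two in $\epsilon$ or in $\bar{\tilde\epsilon}$. Since $p'(0)=p_l$ and $r^2/(1+r^2)^2=r_+^{-2}$,
\[
\log\mathcal A=d_l\Sigma+\bar d_l\overline{\tilde\Sigma}+r_{l,+}^{-2}\Sigma\overline{\tilde\Sigma},\qquad
\log\mathcal B=\log\mathcal A-\Sigma+\overline{\tilde\Sigma}.
\]
With $\xi=\zeta+d_l$ this gives $A=|\xi|^2+r_{l,+}^{-2}$ and $B=(\xi-1)(\bar\xi+1)+r_{l,+}^{-2}$, which is \eqref{model}.
\end{proof}

\section{The higher-order lump solutions}
From now on $p=re^{\ii\chi}$, $b$ and $\mu$ denote the values at the expansion point. Constants in estimates may depend on the spectral parameters, indices and internal parameters, but not on $x,y,t$.

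\medskip\noindent{\bf A: the fundamental lump and the moving frame}

Introduce rotated coordinates by $x+\ii y=e^{\ii\chi}(X+\ii Y)$. Differentiating $\theta$ gives
\begin{equation}\label{Z}
\begin{aligned}
Z:=T_1&=-\mu x+by+2\ii(b^2-\mu^2)t+g_1\\
&=\frac a2\big[r_+(Y-V_2t)+\ii r_-(X-V_1t)\big]+g_1,
\end{aligned}
\end{equation}
where
\[
V_1=-2a\,\frac{r_-^2+2}{r_-}\cos2\chi,\qquad V_2=2ar_-\sin2\chi .
\]
Thus $Z$ is a complex coordinate in the frame moving with the \emph{velocity} $V_x+\ii V_y=e^{\ii\chi}(V_1+\ii V_2)$.

For $\lambda=(1)$ we have $f=\be(Z)$. Theorem \ref{form} then gives the fundamental lump $u=ae^{\ii\gamma}U_r(Z+d)$ of \cite{SA}, where
\[
U_r(\xi)=1+\frac{2\ii\im\xi-1}{|\xi|^2+r_+^{-2}}.
\]
With $s=|\xi|^2+r_+^{-2}$ one has $|U_r|^2\le1+(1-4r_+^{-2}+2s)/s^2$, with equality at $\xi=0$. The bound decreases in $s$, because $r_+>2$. So the height of the lump is $a(r_+^2-1)$.

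Each $T_k$ is affine in $x,y,t$. Hence
\begin{equation}\label{Tk}
T_k=c_kt+E_k(Z),\qquad k\ge2,
\end{equation}
where $E_k$ is affine in $Z,\bar Z$, and $c_k$ is the coefficient of $\epsilon^k$ in
\[
\Omega=\ii bV_x+\mu(\ii V_y-2b),
\]
regarded as a function of the spectral variable at fixed $V_x,V_y$.

The first derivative of $\Omega$ vanishes at the expansion point, so $2c_2=(p\partial_p)^2\Omega=\ii bV_x+\ii\mu V_y-8b\mu$. Also $d^2\mu/db^2=-a^2/\mu^3$ and $d^3\mu/db^3=-3a^2b/\mu^5$. These give
\begin{equation}\label{c23}
\begin{aligned}
c_2&=\frac{a^2r_+}2\Big[-r_+\sin2\chi+\ii\,\frac{r_-^2-2}{r_-}\cos2\chi\Big],\\
c_3&=-\frac{\ii a^2}{2\mu^2}\,(2a^2-\ii bV_y).
\end{aligned}
\end{equation}

The coefficient $c_3$ \emph{never vanishes}. Indeed, $2a^2=\ii bV_y$ would force $b$ to be imaginary, that is, $\chi=\pm\pi/2$. But then $-\ii bV_y=a^2(r_-^2+2)>0$.

The coefficient $c_2$ vanishes exactly when $\sin2\chi=0$ and $r_-^2=2$, that is, when
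\begin{equation}\label{critb}
b=\pm\ii a/\sqrt2\qquad\text{or}\qquad b=\pm a\sqrt{3/2}.
\end{equation}
We call these four spectral parameters \emph{critical}.

\medskip\noindent{\bf B: lumps of arbitrary order}

Let $\varsigma_m=(m,m-1,\dots,1)$ be the staircase partition, and define
\[
W_\lambda(z)=s_\lambda(z,1,0,\dots),\qquad G_\lambda(z)=s_\lambda(z,0,1,0,\dots),\qquad Q_m=G_{\varsigma_m}.
\]
Both $W_\lambda$ and $G_\lambda$ have degree $N$. Up to scaling, $W_\lambda$ is the Wronskian of the Hermite polynomials of degrees $k_i$, and $Q_m$ is the $m$-th Yablonskii--Vorob'ev polynomial \cite{KO}.

\begin{thm}\label{main}
Let $u$ be generated by $K$ families with non-critical spectral parameters and pairwise distinct velocities. The indices and internal parameters are arbitrary. Put $q=1/2$ if every $W_{\lambda^{(l)}}$ has only simple roots, and $q=1/3$ otherwise.

There are $t_0$, $C$ and points $Z_{l,j}(t)$, $1\le j\le N_l$, such that for $|t|\ge t_0$ the solution is smooth in the whole plane and
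\begin{equation}\label{res}
\sup_{x,y}\Big|\frac{u}{ae^{\ii\gamma}}-1-\sum_{l=1}^K\sum_{j=1}^{N_l}\Big(U_{r_l}\big(Z^{(l)}-Z_{l,j}(t)\big)-1\Big)\Big|\le C|t|^{-q}.
\end{equation}
For each family choose $\sigma,\rho$ with $\sigma^2=c_2t$ and $\rho^3=c_3t$. Its points are the following.
\begin{itemize}
\item[(i)] A simple root $z_0$ of $W_\lambda$ gives one point $\sigma z_0+O(1)$.
\item[(ii)] A multiple root $z_0$ has multiplicity $m(m+1)/2$ for some $m\ge2$. It gives one point
\[
\sigma z_0+\rho w_0+O(|t|^{1/6})
\]
for each of the $m(m+1)/2$ distinct roots $w_0$ of $Q_m$. If $z_0=0$, the error is $O(1)$.
\end{itemize}
\end{thm}

In particular, every peak has height $a(r_{l,+}^2-1)+O(|t|^{-q})$. The proof rests on two lemmas. The triangular multiplicities in the first are known \cite{DG,Ob}, as is the simplicity of the roots of $Q_m$ \cite{FOU}. We prove both along the way, since we need information on all the skew functions at a root.

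\begin{lem}\label{alg}
Let $z_0$ be a root of $W_\lambda$ and $T^0=(z_0,1,0,\dots)$. There is $m\ge1$ such that $s_{\lambda/\varsigma_m}(T^0)\ne0$, and $s_{\lambda/\omega}(T^0)=0$ unless $\omega\supset\varsigma_m$. The multiplicity of $z_0$ is $m(m+1)/2$. All roots of $Q_m$ are simple.
\end{lem}

\begin{proof}
For any point $T^0$, the numbers $s_{\lambda/\omega}(T^0)$ are the maximal minors of the matrix $(h_{k_i-j}(T^0))_{1\le i\le n,\,j\ge0}$, taken in the columns $j=\omega_{n+1-i}+i-1$. This matrix has rank $n$. The $i$-th column of a non-zero minor cannot precede the $i$-th pivot of its row echelon form. So there is a partition $\kappa$ such that $C_0=s_{\lambda/\kappa}(T^0)\ne0$, and $s_{\lambda/\omega}(T^0)=0$ unless $\omega\supset\kappa$.

Give $T_k$ the weight $k$. By (S2),
\[
\Phi(T):=s_\lambda(T^0+T)=C_0s_\kappa(T)+\text{terms of higher weight}.
\]
By (S1), $\Phi(z,0,\dots)$ vanishes at $z=0$ to order exactly $|\kappa|$. Euler's identity for $s_\lambda$ reads
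\begin{equation}\label{euler}
\sum_kk(T^0_k+T_k)\,\partial_k\Phi=N\Phi .
\end{equation}

For $T^0=(z_0,1,0,\dots)$, the part of \eqref{euler} of weight $|\kappa|-2$ is $\partial_2s_\kappa=0$. By (S3), $\kappa$ has no border strip of size two, so it is a staircase.

Now take $\lambda=\varsigma_m$ and $T^0=(w_0,0,1,0,\dots)$, where $Q_m(w_0)=0$. The part of \eqref{euler} of weight $|\kappa|-3$ is $\partial_3s_\kappa=0$. Moreover $\partial_2\Phi=0$ by (S3), so $\partial_2s_\kappa=0$. Thus $\kappa$ is a non-empty staircase with no border strip of size three. This forces $\kappa=(1)$.
\end{proof}

Let $\dist(f,f')$ be the sine of the angle between the complex lines spanned by $f$ and $f'$. Note that $\dist(\be(\zeta),\be_\emptyset)\le1/|\zeta|$. In the next lemma time is allowed to be complex.

\begin{lem}\label{ana}
Consider one non-critical family, with $T_1=Z$ and $T_k=c_k\tau+E_k(Z)$ for $k\ge2$, where $\tau\in\mathbb C$. For large $|\tau|$ there are $N$ points $Z_j$, located as in Theorem \ref{main} with $\tau$ in place of $t$, such that $|Z_i-Z_j|\ge|\tau|^q/C$ for $i\ne j$ and
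\begin{equation}\label{proj}
\dist\big(f(Z),\be(Z-Z_j)\big)\le C|\tau|^{-q}\qquad\text{for all }Z\in\mathbb C,
\end{equation}
where $Z_j$ is a point nearest to $Z$.
\end{lem}

\begin{proof}
Only $T_1,\dots,T_N$ occur in $f$. Write $f_0=f_\emptyset$ and $f_1=f_{(1)}$.

\smallskip\noindent{\it Step 1: a simple zero at scale $\ell$.}
Suppose that, for $Z=Z_*+\ell w$ and $w$ in a fixed disc about $w_0$,
\begin{equation}\label{scale}
f_\nu=\mathcal N\ell^{-|\nu|}\big(F_\nu(w)+O(\eta)\big).
\end{equation}
Here $Z_*$, $\mathcal N\ne0$, $\ell$ and $\eta$ depend only on $\tau$, with $|\ell|\to\infty$ and $\eta\to0$. The $F_\nu$ are fixed polynomials, $F_{(1)}=F_\emptyset'$, and $w_0$ is a simple root of $F_\emptyset$.

Since the $E_k$ are affine, the chain rule and (S2) give, at fixed $\tau$,
\begin{equation}\label{diff}
df_0=f_1\,dZ+O(|\mathcal N\ell^{-2}|)\,|dZ|,\qquad df_1=O(|\mathcal N\ell^{-2}|)\,|dZ| .
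\end{equation}
Hence $f_0/\mathcal N\to F_\emptyset$ in $C^1$ as a function of the two real components of $w$. By the contraction principle, $f_0$ has exactly one zero in a small fixed disc $|w-w_0|\le\delta'$. It lies at
\[
Z_j=Z_*+\ell\big(w_0+O(\eta)\big).
\]

In this disc $|f_1|$ is comparable to $|\mathcal N/\ell|$. Put $\zeta=Z-Z_j$ and integrate \eqref{diff} along the segment from $Z_j$ to $Z$. This gives
\[
\frac{f_0}{f_1}=\zeta+O\Big(\frac{|\zeta|(1+|\zeta|)}{|\ell|}\Big),\qquad \frac{f_\nu}{f_1}=O(|\ell|^{-1})\quad(|\nu|\ge2).
\]
For small $\delta'$ and large $|\tau|$ the first error term is at most $|\zeta|/2$. Since
\[
\dist(\be(\zeta),\be(\zeta'))=\frac{|\zeta-\zeta'|}{\sqrt{(1+|\zeta|^2)(1+|\zeta'|^2)}},
\]
we obtain $\dist(f,\be(\zeta))=O(|\ell|^{-1})$ throughout the disc.

We also note that if \eqref{scale} holds on a compact set where $F_\emptyset\ne0$, then $\dist(f,\be_\emptyset)=O(|\ell|^{-1})$ on that set.

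\smallskip\noindent{\it Step 2: the scale $\sigma$.}
For $Z=\sigma z$ with $z$ bounded,
\[
\sigma^{-1}\circ T=(z,1,0,\dots)+O(|\sigma|^{-1}).
\]
By (S1), \eqref{scale} holds with $\ell=\sigma$, $\mathcal N=\sigma^N$, $\eta=|\sigma|^{-1}$ and $F_\nu(z)=s_{\lambda/\nu}(z,1,0,\dots)$. Each simple root $z_0$ of $W_\lambda$ therefore gives a point $Z_j=\sigma z_0+O(1)$.

If $|Z|\ge L|\sigma|$, then $Z^{-1}\circ T=(1,0,\dots)+O(L^{-2}+|\sigma|^{-1})$. For a large fixed $L$, (S1) gives $f_\nu/f_0=O(|Z|^{-|\nu|})$.

Consequently $\dist(f,\be_\emptyset)=O(|\sigma|^{-1})$ whenever $Z/\sigma$ stays a fixed distance away from the roots of $W_\lambda$.

\smallskip\noindent{\it Step 3: a multiple root.}
Let $z_0$, $T^0$ and $m$ be as in Lemma \ref{alg}, and put $M=|\varsigma_m|$. For $|Z-\sigma z_0|\le\delta|\sigma|$ write $T=\sigma\circ T^0+T'$. Then
\[
T'_1=Z-\sigma z_0,\qquad T'_2=E_2(Z),\qquad T'_k=c_k\tau+E_k(Z)\quad(k\ge3),
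\]
and all $E_k(Z)$ are $O(|\sigma|)$. Suppose that $0<|\ell|\le|\sigma|$ and that $\hat T=\ell^{-1}\circ T'$ is bounded. By (S1), (S2) and Lemma \ref{alg},
\begin{equation}\label{inner}
\begin{aligned}
f_\nu&=\sum_{\omega\supset\varsigma_m}s_{\lambda/\omega}(T^0)\,\sigma^{N-|\omega|}\ell^{|\omega|-|\nu|}s_{\omega/\nu}(\hat T)\\
&=C_0\,\sigma^{N-M}\ell^{M-|\nu|}\Big(s_{\varsigma_m/\nu}(\hat T)+O(|\ell/\sigma|)\Big),
\end{aligned}
\end{equation}
with a constant $C_0\ne0$.

First take $\ell=\rho$, which is possible because $c_3\ne0$, and let $Z=\sigma z_0+\rho w$ with $w$ bounded. Then $\hat T=(w,0,1,0,\dots)+O(|\tau|^{-1/6})$ and $\rho/\sigma=O(|\tau|^{-1/6})$. So \eqref{scale} holds with $F_\emptyset=Q_m$ and $\eta=|\tau|^{-1/6}$. The roots of $Q_m$ are simple, and Step 1 gives $M$ points $\sigma z_0+\rho w_0+O(|\tau|^{1/6})$.

If $z_0=0$, then $E_k(Z)=O(|\rho|)$, and the error in $\hat T$ is $O(|\rho|^{-1})$. Furthermore $(-1)\circ T^0=T^0$, so $s_{\lambda/\omega}(T^0)=0$ unless $|\omega|\equiv N\pmod 2$. The error in \eqref{inner} thus improves to $O(|\rho/\sigma|^2)=O(|\rho|^{-1})$. We may take $\eta=|\rho|^{-1}$, and the points are $\rho w_0+O(1)$.

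It remains to treat the annulus $L|\rho|\le|Z-\sigma z_0|\le\delta|\sigma|$. There take $\ell=Z-\sigma z_0$. Then
\[
\hat T=(1,0,\dots)+O(L^{-3}+|\tau|^{-1/6}),\qquad|\ell/\sigma|\le\delta .
\]
Fix $L$ large and $\delta$ small. Since $s_{\varsigma_m}(1,0,\dots)>0$, \eqref{inner} gives $f_\nu/f_0=O(|\ell|^{-|\nu|})$. Hence $\dist(f,\be_\emptyset)=O(|\rho|^{-1})$ in the annulus.

\smallskip\noindent{\it Step 4: conclusion.}
Each root of $W_\lambda$ has produced as many points as its multiplicity, so there are $N$ points. Their locations imply the stated separation. In the small discs of Step 1, \eqref{proj} has been proved. Outside these discs, $\dist(f,\be_\emptyset)=O(|\tau|^{-q})$ and $|Z-Z_j|\ge|\tau|^q/C$ for all $j$, so \eqref{proj} holds there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The quotient $B/A$ is a smooth function on the product of the $K$ projective spaces, wherever $A\ne0$. Let $\mathcal M$ be the compact set of points at which one factor is $\be(\zeta)$ or $\be_\emptyset$ and all others are $\be_\emptyset$. By Theorem \ref{form}, $A\ne0$ on $\mathcal M$. Hence $A\neq0$ on a neighborhood of $\mathcal M$, and $B/A$ is Lipschitz there.

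Apply Lemma \ref{ana} to each family, with $\tau=t$. The points of a family lie within $O(|t|^{1/2})$ of the origin of its moving frame, and the velocities are distinct. So for each $(x,y)$ there is an $l$ such that all points of the other families are at distance at least $|t|/C$.

By \eqref{proj}, $f^{(l')}$ is within $O(|t|^{-q})$ of $\be_\emptyset$ for $l'\ne l$, and $f^{(l)}$ is within $O(|t|^{-q})$ of $\be(Z^{(l)}-Z_j)$ for the nearest $Z_j$. For large $|t|$ it follows that $A(f)\ne0$, so the solution is smooth. By \eqref{model},
\[
\frac u{ae^{\ii\gamma}}=U_{r_l}(Z^{(l)}-Z_j+d_l)+O(|t|^{-q}).
\]
Put $Z_{l,j}=Z_j-d_l$. All other points are at distance at least $|t|^q/C$, and $U_r(\xi)-1=O(1/|\xi|)$. So the remaining terms of the sum in \eqref{res} are $O(|t|^{-q})$.
\end{proof}

\medskip\noindent{\bf C: globally smooth solutions and the scattering angle}

Consider one non-critical family. Replace $g_k$ by $g_k+\ii Rc_k$ for all $k\ge2$, with $R$ real. The number $R$ acts as an impact parameter. Let $x_1,\dots,x_N$ be the roots of the Hermite polynomial ${\rm He}_N$, which has generating function $e^{xs-s^2/2}$. They are real and simple.

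\begin{thm}\label{angle}
There is $R_0$ such that the following holds for $|R|\ge R_0$.
\begin{itemize}
\item[(a)] For every $\lambda$, the solution is smooth and bounded on $\mathbb R^3$. The conclusions of Theorem \ref{main} hold for all real $t$, with $\tau=t+\ii R$ in place of $t$ in $\sigma$, $\rho$ and the error terms.
\item[(b)] For $\lambda=(N)$ (upper sign) and $\lambda=(1^N)$ (lower sign), the lumps are at
\begin{equation}\label{herm}
Z_j=x_j\sqrt{\mp2c_2\tau}+O(1).
\end{equation}
In the moving frame, each lump with $x_j\ne0$ is deflected through the angle $\Theta\in(0,\pi)$ given by
\begin{equation}\label{Theta}
\cot\Theta=\pm\sgn(R)\,\frac{2\im c_2}{r_+r_-|c_2|}.
\end{equation}
\end{itemize}
For each $N\ge2$, every value $\Theta\in(0,\pi)$ occurs. The scattering is orthogonal exactly when $\cos2\chi=0$ or $r_-^2=2$.
\end{thm}

\begin{proof}
The change of parameters replaces $t$ by $\tau$ in \eqref{Tk} and leaves $Z$ and $E_k$ unchanged. Since $|\tau|\ge|R|$, Lemma \ref{ana} applies for every real $t$. The proof of Theorem \ref{main} then gives (a).

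We have $W_{(N)}=[\epsilon^N]e^{z\epsilon+\epsilon^2}$ and $W_{(1^N)}=[\epsilon^N]e^{z\epsilon-\epsilon^2}$. Their roots are $\ii\sqrt2x_j$ and $\sqrt2x_j$ respectively, which gives \eqref{herm}.

Follow the square root continuously in $t$. A lump with $x_j\neq0$ comes in along the direction $e^{\ii s}=-\lim_{t\to-\infty}Z_j/|Z_j|$, and $e^{2\ii s}=\pm c_2/|c_2|$. The argument of $\tau$ changes by $-\pi\sgn R$. So the lump leaves along the direction $\ii\sgn(R)e^{\ii s}$.

By \eqref{Z}, in the $(X,Y)$-plane these two directions are
\[
(r_+\sin s,\ r_-\cos s)\qquad\text{and}\qquad\sgn(R)\,(r_+\cos s,\ -r_-\sin s).
\]
Since $r_+^2-r_-^2=4$, their scalar product is $2\sgn(R)\sin2s$. Their cross product has modulus $r_+r_-$. This proves \eqref{Theta}.

Fix $r$ with $r_-^2<2$. By \eqref{c23}, $\im c_2/|c_2|$ passes continuously from $-1$ to $1$ as $\chi$ goes from $0$ to $\pi/2$. Since $r_+r_-\to0$ as $r\to1$, $\cot\Theta$ takes all real values. The last assertion is the condition $\im c_2=0$.
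\end{proof}

\begin{remark}
By Theorem \ref{main}, \eqref{herm} also holds for $R=0$ and large $|t|$. The incoming and outgoing lines then cross at the angles $\Theta$ and $\pi-\Theta$. For $b=\ii\beta$ with $\beta>0$,
\[
r_-=\frac{2\beta}a,\qquad r_+=\frac{2\sqrt{a^2+\beta^2}}a,\qquad c_2=\frac{\ii(a^2-2\beta^2)\sqrt{a^2+\beta^2}}\beta .
\]
So \eqref{Theta} gives $|\cos\Theta|=a^2/(a^2+2\beta^2)$, the value found in \cite{GKH} at orders two and three. The two signs in \eqref{herm} explain the approximate time reversal observed there between the one-fold and the $N$-fold DT.
\end{remark}

\medskip\noindent{\bf D: blow-up and bound pairs at second order}

Take $n=1$ and $k_1=2$, with any spectral parameter. From $b=b_0+\ii\mu_0\epsilon$ one finds $p(\epsilon)/p=1+\epsilon+\xi_0\epsilon^2+\cdots$, where $\xi_0=1/(1-p^2)$. Put
\[
\xi=Z+\xi_0,\qquad F=\tfrac12Z^2+T_2,\qquad\Gamma=\tfrac12\xi_0^2+E_2(-\xi_0).
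\]
Then $F=c_2t+\Gamma$ at $\xi=0$. The constant $\Gamma$ equals $g_2$ plus a quantity independent of $g_2$, so it can take any complex value.

\begin{thm}\label{two}
\begin{itemize}
\item[(a)] If $c_2t+\Gamma\ne0$ for all real $t$, the solution is smooth and bounded on $\mathbb R^3$. If in addition $p$ is critical, it is a traveling wave.
\item[(b)] If $c_2\ne0$ and $t_*=-\Gamma/c_2$ is real, the solution is smooth for $t\ne t_*$, and for $t$ near $t_*$
\[
C^{-1}|t-t_*|^{-1}\le\sup_{x,y}|u|\le C|t-t_*|^{-1}.
\]
\end{itemize}
\end{thm}

\begin{proof}
We have
\[
[\epsilon^2]\ p(\epsilon)^je^{\sum T_k\epsilon^k}=p^j\big(F+j\xi+\tfrac12j(j-1)\big).
\]
Inserting this into \eqref{uD} gives
\[
u=-a\,\frac{\bar p}p\ \frac{(F-\xi+1)\overline{(F+\xi)}+r^2F\,\overline{(F+2\xi+1)}}{|F|^2+r^2|F+\xi|^2}.
\]
The denominator is comparable to $(|F|+|\xi|)^2$, so $|u|\le C+C/(|F|+|\xi|)$. For $|\xi|\le1$ we have $F=c_2t+\Gamma+O(|\xi|)$. Hence
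\[
|F|+|\xi|\ge C^{-1}\min(1,|c_2t+\Gamma|).
\]
This proves the smoothness statements and the upper bounds. If $c_2=0$, then $F$ and $\xi$ depend on $Z$ alone, so $u$ is a traveling wave.

In case (b), at $\xi=0$ we have $F=c_2(t-t_*)$ and
\[
\frac{|u|}a=\Big|1+\frac{\bar F+r^2F}{(1+r^2)|F|^2}\Big|\ge\frac{r^2-1}{(r^2+1)|F|}-1 .\qedhere
\]
\end{proof}

The rate in (b) is the same as for the exploding rogue waves of \cite{OY}, which have $|p|=1$. We call the traveling wave in (a) a \emph{bound pair}. Parts (b) and (a) show that Theorem \ref{main} needs the restriction to large times and the exclusion of the critical parameters, respectively.

\medskip\noindent{\bf E: the critical spectral parameters}

\begin{thm}\label{crit}
Consider one family with $b$ as in \eqref{critb}, and let $\rho^3=c_3t$.
\begin{itemize}
\item[(a)] If the roots $z_j$ of $G_\lambda$ are simple, then for large $|t|$ the solution is smooth and \eqref{res} holds with $q=1/3$ and $Z_j=\rho z_j+O(1)$.
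\item[(b)] Let $n=1$ and $k_1=N=3m+s$, with $s\in\{0,1,2\}$. Then $G_\lambda$ has $m$ simple roots on each of the rays $\arg z=\pi,\pm\pi/3$, and a root of multiplicity $s$ at $0$. So (a) applies if $s=0$ or $1$.
\item[(c)] In the situation of (b), let $s=2$. For all but one value of $g_2$ there is a bound pair $\tilde u$ such that, for large $|t|$, the solution is smooth and
\[
\sup_{x,y}\Big|u-\tilde u-ae^{\ii\gamma}\sum_{j=1}^{3m}\big(U_r(Z-Z_j)-1\big)\Big|\le C|t|^{-1/3}.
\]
Here $Z_j=\rho z_j+O(1)$, and the $z_j$ are the non-zero roots of $G_\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Now $c_2=0$. For $Z=\rho z$ with $z$ bounded,
\[
\rho^{-1}\circ T=(z,0,1,0,\dots)+O(|\rho|^{-1}).
\]
For $|Z|\ge L|\rho|$ we have $Z^{-1}\circ T=(1,0,\dots)+O(L^{-3}+|\rho|^{-1})$. So Steps 1, 2 and 4 of Lemma \ref{ana} apply with $\rho,G_\lambda$ in place of $\sigma,W_\lambda$. The proof of Theorem \ref{main} is unchanged.

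(b) The polynomials $H_N(z)=(-1)^NN!\,G_{(N)}(-z)$ have exponential generating function $e^{z\epsilon-\epsilon^3}$. Thus $H_0=1$, $H_1=z$, $H_2=z^2$ and
\[
H_N=zH_{N-1}-3(N-1)(N-2)H_{N-3}.
\]
By \cite[Theorem 2.2]{BR}, any recurrence $H_N=zH_{N-1}-\gamma_NH_{N-3}$ with these initial values and $\gamma_N>0$ has the following property. The roots of $H_{3m+s}$ are $m$ distinct positive numbers, their rotations by $\pm2\pi/3$, and $0$ with multiplicity $s$. This gives (b).

(c) Fix a small $\delta>0$. For $|Z|\ge\delta|\rho|$ the argument of (a) applies, and any bound pair equals $ae^{\ii\gamma}+O(|\rho|^{-1})$ there. For $|Z|\le\delta|\rho|$ the sum over $j$ is $O(|\rho|^{-1})$. It remains to find $\tilde u$ with $u=\tilde u+O(|\rho|^{-1})$ in this disc.

Put
\[
\Omega_*=\sum_{k\ge3}c_k\epsilon^k,\qquad\mathcal F=\exp\Big(Z\epsilon+\sum_{k\ge2}E_k(Z)\epsilon^k\Big).
\]
Then $[\epsilon^i]\mathcal F=O((1+|Z|)^i)$ and $f_{(j)}=\sum_{i\le m}\frac{t^i}{i!}[\epsilon^{N-j}]\,\Omega_*^i\mathcal F$, where $f_{(0)}=f_\emptyset$. Separating the term $i=m$ gives
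\begin{equation}\label{pair}
\frac{m!}{(c_3t)^m}f_{(j)}=\tilde f_{(j)}+O\Big(\frac{(1+|Z|)^{5-j}}{|t|}\Big),\qquad
\tilde f_{(j)}=[\epsilon^{2-j}]\Big(\frac{\Omega_*}{c_3\epsilon^3}\Big)^m\mathcal F .
\end{equation}
The vector $\tilde f$ is that of the second-order solution $\tilde u$ with internal parameters $g_k+m[\epsilon^k]\log(\Omega_*/(c_3\epsilon^3))$. Its constant $\Gamma$ vanishes for exactly one value of $g_2$. For every other value, $\tilde u$ is a bound pair by Theorem \ref{two}(a).

For bounded $Z$, \eqref{pair} gives $\dist(f,\tilde f)=O(|t|^{-1})$. For large $|Z|\le\delta|\rho|$ we have $\tilde f_\emptyset\sim Z^2/2$, and the relative error in this component is $O(|Z|^3/|t|)=O(\delta^3)$. Therefore, for $j\ge1$,
\[
\frac{f_{(j)}}{f_\emptyset}-\frac{\tilde f_{(j)}}{\tilde f_\emptyset}=O\Big(\frac{|Z|^2}{|t|}\Big)=O(|\rho|^{-1}).
\]
Both solutions have $n=1$, so they are given by the same forms $A,B$. The lines spanned by the vectors $\tilde f(Z)$ and by $\be_\emptyset$ form a compact set on which $A\ne0$. As in the proof of Theorem \ref{main}, $u$ is smooth in the disc and $u=\tilde u+O(|\rho|^{-1})$.
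\end{proof}

Since $\rho$ may be taken odd in $t$, the $3m$ outer lumps come in along three rays and leave along the three opposite rays.

\section{Conclusion and Discussion}
Away from four spectral parameters, every higher-order lump generated by Taylor coefficients on a constant background resolves into exactly $\sum k_i-n(n-1)/2$ fundamental lumps. The convergence is uniform in the plane, with an explicit rate. Multiple roots of the Wronskian--Hermite polynomial cause no difficulty, because each has a staircase as its local model and the coefficient $c_3$, which splits a staircase, never vanishes. The oblique scattering found in \cite{GKH} is a right-angle rotation in the coordinate $Z$, seen through the non-conformal map \eqref{Z}.

Three questions are not settled here. The first is the critical case for general partitions whose polynomial $G_\lambda$ has multiple roots; examples of such polynomials are given in \cite{WZ}. The second is the interaction of two families with different spectral parameters but equal velocities. The third concerns eigenfunctions whose internal parameters differ within one family, which for KP I produce concentric rings \cite{YY2}. Formula \eqref{uD} remains valid in all three situations.

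\end{document}
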